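\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\csp}[1]{\textnormal{CSP}(#1)}
\newcommand{\Poly}{\textnormal{\textsf{P}}}
\newcommand{\NP}{\textnormal{\textsf{NP}}}
\newcommand{\LPol}{\operatorname{Pol}^{\lambda}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}

\title{CSPs with Operations:\\ A Dichotomy via Few Alien Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{constraint satisfaction problem} over a finite structure $\cA$ asks whether a given finite structure has a homomorphism to $\cA$. We study this problem when the signature may contain function symbols, so that every input comes with total operations. A \Poly{} versus \NP-complete dichotomy was known for relational structures and for two-element structures. We prove it for \emph{all} finite structures of finite signature, with a decidable algebraic criterion. The algorithm branches on logarithmically many \emph{alien} constant constraints. This determines a solution modulo a canonical congruence, and what remains is a relational CSP. Within the classes of the same congruence, terms have bounded essential arity, which keeps hardness gadgets polynomial in size after they are closed under the operations.
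\end{abstract}

\section{Introduction}

The \emph{constraint satisfaction problem} over a finite structure $\cA$, written $\csp{\cA}$, takes a finite structure $\cX$ of the same signature and asks for a homomorphism from $\cX$ to $\cA$. If the signature contains only relation symbols, then $\csp{\cA}$ is in \Poly{} or \NP-complete. This was conjectured by Feder \& Vardi~\cite{FV} and proved by Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}. Groups, semigroups, lattices and automata, however, are structures with \emph{operations}. One can replace each operation by its graph, but this forgets that the operations of the input are total, and totality changes the complexity. For instance, a homomorphism from a group with $n$ elements is determined by its values on at most $\log_2 n$ generators, so every expansion of a finite group by relations has a tractable CSP. Totality also obstructs hardness proofs, since a gadget must be closed under the operations and its closure can be exponentially large. Does the dichotomy survive when operations are allowed?

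Feder et al.~\cite{FMS} studied unary operations and showed that they already suffice to encode every relational CSP. The systematic study of arbitrary finite structures was initiated by Barto, DeMeo \& Mottet~\cite{BDM}. They proved the dichotomy for two-element structures and left the general case open. Their tractability results rest on the observation that many algebras receive only polynomially many homomorphisms from any input. Barto \& Mottet~\cite{BM} characterized these algebras as the ones in which no subalgebra has a nontrivial strongly abelian congruence, and showed that all their expansions are tractable. To the best of our knowledge, this is the state of the art. It leaves the mixed case, where the operations restrict the homomorphisms but exponentially many remain. We settle this case and prove that \emph{$\csp{\cA}$ is in \Poly{} or \NP-complete for every finite structure $\cA$ of finite signature}.

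Our algorithm shares its branch-and-solve outline with the work of Jonsson, Lagerkvist \& Osipov~\cite{JLO} on relational CSPs with few \emph{alien} constraints, i.e., constraints from outside a tractable background language. Their algorithm branches on the $k$ alien constraints and calls a CSP solver in each of the $2^{O(k)}$ branches. Their hardness proof passes to a core and lets the entire instance share one copy of the constants. We borrow their terminology, and our hardness proof has similar features. In our setting the alien constraints are not part of the input. The algorithm chooses them, and totality of the operations guarantees that $k=O(\log n)$ is enough.

We begin (in Section~\ref{sec:tools}) by associating a congruence $\lambda_{\cB}$, the \emph{light congruence}, with every finite structure $\cB$. It is defined through the action of unary polynomials. We show that a term depends on a bounded number of arguments once each argument is confined to a $\lambda_\cB$-class. This is a congruence version of a phenomenon that Kearnes \& Kiss~\cite{KK} described for strongly nilpotent algebras, and our proof uses the standard theory of locally trivial semigroups~\cite{Pin}. We also introduce \emph{terminal} substructures. They take over the role of the core, which no longer suffices on its own.

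Section~\ref{sec:algorithm} contains the algorithm. We prove that the surjective homomorphisms from an input to $\cB$ form only polynomially many patterns modulo $\lambda_\cB$, and that a polynomial list of candidates can be computed. Counting surjective homomorphisms by means of the semilattices and groups hidden in an algebra is the approach of~\cite{BDM,BM}. The new point is that we recover exactly the part of a homomorphism that the operations control, even when the rest has exponentially many possibilities. The rest is handed to the algorithm of Bulatov and Zhuk.

In Section~\ref{sec:classification} we prove the matching hardness result and obtain the classification: $\csp{\cA}$ is in \Poly{} if every terminal substructure has an idempotent Siggers polymorphism on its light classes, and it is \NP-complete otherwise. We close with some open questions in Section~\ref{sec:discussion}. Two routine proofs, marked $(\star)$, are deferred to the appendix.

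\section{Preliminaries}\label{sec:prelims}

We write $[k]=\{1,\dots,k\}$. All \emph{structures} have a finite nonempty domain and a finite signature, which may contain relation symbols and function symbols. Nullary function symbols are allowed. The domains of $\cA,\cB,\cX$ are $A,B,X$, and an \emph{algebra} is a structure without relations. A \emph{homomorphism} preserves all relations and commutes with all operations. A \emph{substructure} is a nonempty subset that is closed under the operations, equipped with the induced relations. Powers are defined coordinatewise. In a quotient by a congruence, each relation is replaced by its image.

\begin{center}
\fbox{\parbox{0.9\linewidth}{
$\csp{\cA}$\\[2pt]
\textbf{Instance:} A structure $\cX$ with the signature of $\cA$, where relations are given as lists of tuples and operations as full tables.\\
\textbf{Question:} Is there a homomorphism from $\cX$ to $\cA$?}}
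\end{center}

This problem is in \NP. Let $\cA^{\gr}$ be the relational structure obtained by replacing each operation of $\cA$ by its graph. The homomorphisms $\cX\to\cA$ are precisely the homomorphisms $\cX^{\gr}\to\cA^{\gr}$.

A \emph{polynomial} of $\cB$ is an operation on $B$ defined by a term in which elements of $B$ may be used as constants. An equivalence relation is a congruence if and only if it is preserved by all unary polynomials. For a binary polynomial $r$ and $a\in B$, we let $r_a$ denote the map $z\mapsto r(z,a)$. Composition of maps is written as juxtaposition, and a unary map $e$ is \emph{stable} if $ee=e$. Every map from a finite set to itself has a positive power that is stable.

An operation $f$ is \emph{idempotent} if $f(a,\dots,a)=a$ for all $a$. A \emph{polymorphism} of a relational structure is a homomorphism to it from one of its finite powers. A \emph{clone} is a set of operations that contains the projections and is closed under composition. A \emph{Siggers operation} is a 4-ary operation that satisfies $s(x,y,z,x)=s(y,x,y,z)$. We rely on the following two results.

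\begin{theorem}[\cite{Bulatov,Zhuk}]\label{thm:BZ}
If a relational structure has an idempotent Siggers polymorphism, then its CSP is in \Poly.
\end{theorem}

\begin{theorem}[\cite{Siggers,KMM}, in the formulation of~\cite{BOP}]\label{thm:siggers}
If a clone on a finite set contains no Siggers operation, then one can assign an index $\xi(f)\in[k]$ to each of its $k$-ary members $f$, for all $k\ge1$, in such a way that
\[
g(x_1,\dots,x_l)=f(x_{\pi(1)},\dots,x_{\pi(k)})\quad\text{implies}\quad \xi(g)=\pi(\xi(f))
\]
for every map $\pi\colon[k]\to[l]$.
\end{theorem}

\section{General Tools for Structures with Operations}\label{sec:tools}

We define the light congruence in Section~\ref{sec:light} and bound the essential arity of terms on its classes in Section~\ref{sec:arity}. Section~\ref{sec:terminal} introduces the replacements for cores and polymorphisms.

\subsection{The Light Congruence}\label{sec:light}

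\begin{definition}\label{def:light}
Let $\cB$ be a structure and $a,b\in B$. We put $(a,b)\in\lambda_\cB$ if
\[
e\,r_a\,e=e\quad\Longleftrightarrow\quad e\,r_b\,e=e
\]
for every binary polynomial $r$ and every stable unary polynomial $e$ of $\cB$.
\end{definition}

This is an equivalence relation. It is preserved by every unary polynomial $p$, because $r(z,p(x))$ is again a binary polynomial. Hence $\lambda_\cB$ is a congruence. We call it the \emph{light congruence} and call its classes \emph{light classes}. It depends only on the operations of $\cB$.

Two extreme cases are instructive. If $\cB$ has no operations, then $\lambda_\cB=B^2$. If $\cB$ is a group, then $\lambda_\cB$ is equality, as one sees by taking $e=\id$ and $r(z,x)=zxa^{-1}$. We need two preservation properties.

\begin{lemma}\label{lem:preserve}
$(\star)$ Let $\cB$ be a structure.
\begin{enumerate}
\item If $g\colon\cX\to\cB$ is a surjective homomorphism and $(x,y)\in\lambda_\cX$, then $(g(x),g(y))\in\lambda_\cB$.
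\item Let $S$ be a finite nonempty set, and let $\cX$ be a subalgebra of $\cB^S$ that contains all constant functions. If $x,y\in X$ satisfy $(x(\sigma),y(\sigma))\in\lambda_\cB$ for all $\sigma\in S$, then $(x,y)\in\lambda_\cX$.
\end{enumerate}
\end{lemma}

\subsection{Bounded Essential Arity}\label{sec:arity}

The next lemma is the reason why hardness gadgets stay small.

\begin{lemma}\label{lem:arity}
For every structure $\cB$ there is a constant $d$ with the following property. If $t(x_1,\dots,x_k)$ is a term and $C_1,\dots,C_k$ are light classes, then the restriction of $t$ to $C_1\times\dots\times C_k$ depends on at most $d$ of its arguments.
\end{lemma}

\begin{proof}
Let $w\ge2$ bound the arities of the operations. By Ramsey's theorem, we can choose $\ell$ such that every colouring of the pairs from $[\ell+1]$ by subsets of $B^B$ has a monochromatic set of size four. We prove the claim for $d=w^\ell$.

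We may assume that each variable occurs once in $t$. Indeed, if we give each occurrence its own variable, ranging over the same class, then a bound for the new term implies the same bound for $t$. Call a variable \emph{essential} if the restriction of $t$ depends on it, and suppose that there are more than $w^\ell$ essential variables.

Walk from the root of $t$ to a leaf, always entering a child with the largest number of essential variables. This number drops only at nodes where another child also contains an essential variable, and then by a factor of at most $w$. The walk therefore passes at least $\ell$ such nodes. By cutting the path we can write
\[
t=p_1(p_2(\cdots p_\ell(t_0)\cdots)),
\]
where each $p_i$ is a term with one hole that contains an essential variable, and $p_1,\dots,p_\ell,t_0$ have pairwise disjoint variables.

For $1\le i<j\le\ell+1$, let $Q_{i,j}$ be the set of unary polynomials obtained from $p_i(\cdots p_{j-1}(z)\cdots)$ by assigning to each variable a value in its class. Since the variables are disjoint, $Q_{i,j}Q_{j,j'}=Q_{i,j'}$. By the choice of $\ell$, there are $i_1<i_2<i_3<i_4$ such that all six sets $Q_{i_a,i_b}$ with $a<b$ equal the same set $E$. In particular $EE=E$, so $E$ is a semigroup. We establish three facts about $E$.

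\smallskip\noindent
\emph{(a) If $e\in E$ is stable and $q\in E$, then $eqe=e$.}
Both $e$ and $q$ arise from the term that defines $Q_{i_1,i_2}$. Transform an assignment that yields $e$ into one that yields $q$ by changing one variable at a time. Each step replaces a map $r_a$ by $r_b$, where $r$ is a binary polynomial and $(a,b)\in\lambda_\cB$. We have $eee=e$ at the start, and Definition~\ref{def:light} preserves this equation in each step.

\smallskip\noindent
\emph{(b) If $e,f\in E$ are stable and $q\in E$, then $eqf=ef$.}
Applying (a) twice gives $eqf=eq(fef)=(e(qf)e)f=ef$.

\smallskip\noindent
\emph{(c) Every $u\in E$ has the form $u_1eu_2$ with $e\in E$ stable and $u_1,u_2\in E\cup\{\id\}$.}
Since $EE=E$, we can write $u$ as a product of $|E|+1$ elements of $E$. Two prefixes of this product are equal, so $u=u_1u_2$ where $u_1y=u_1$ for some $y\in E$. Let $e$ be a stable power of $y$. Then $u_1e=u_1$.

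\smallskip
Now let $u,q,v\in E$, and write $u=u_1eu_2$ and $v=v_1fv_2$ as in (c). By (b),
\[
uqv=u_1\,e(u_2qv_1)f\,v_2=u_1efv_2,
\]
which does not depend on $q$. As $Q_{i_1,i_2}=Q_{i_2,i_3}=Q_{i_3,i_4}=E$, the value of $t$ does not depend on the variables of $p_{i_2},\dots,p_{i_3-1}$. But $p_{i_2}$ contains an essential variable, a contradiction.
\end{proof}

\subsection{Terminal Substructures and Their Polymorphisms}\label{sec:terminal}

A homomorphism $g\colon\cB\to\cC$ is \emph{light} if it maps $\lambda_\cB$-related elements to $\lambda_\cC$-related elements. Light homomorphisms are closed under composition, and surjective homomorphisms are light by Lemma~\ref{lem:preserve}. An inclusion need not be light, since a larger structure has more polynomials.

\begin{definition}
A substructure $\cB$ of $\cA$ is \emph{terminal} if for every substructure $\cC$ of $\cA$ and every light homomorphism $g\colon\cB\to\cC$ there is a light homomorphism $g'\colon\cC\to\cB$ with $g'g=\id_B$.
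\end{definition}

\begin{lemma}\label{lem:terminal}
$(\star)$ Every substructure of $\cA$ has a light homomorphism to a terminal substructure of $\cA$.
\end{lemma}

Let $\cB^{[k]}$ be the substructure of $\cB^k$ that consists of the tuples whose entries lie in a single light class. It is closed under the operations because $\lambda_\cB$ is a congruence. We let $\LPol(\cB)$ be the set of homomorphisms $f\colon\cB^{[k]}\to\cB$, for $k\ge1$, such that
\[
f(a,\dots,a)=a\ \text{ for all } a\in B,\qquad f(C^k)\subseteq C\ \text{ for all light classes } C.
\]
This set contains the projections and is closed under composition. Let $\widehat B$ be the Cartesian product of all light classes. Each $f\in\LPol(\cB)$ acts coordinatewise on $\widehat B$ and is determined by this action. We may thus regard $\LPol(\cB)$ as a clone of idempotent operations on the finite set $\widehat B$.

\section{Tractability via Few Alien Constraints}\label{sec:algorithm}

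The algorithm has two phases. Section~\ref{sec:patterns} determines a solution modulo the light congruence, and Section~\ref{sec:solve} solves the relational problem that remains.

\subsection{Listing Patterns}\label{sec:patterns}

The \emph{pattern} of a map $h\colon X\to B$ sends each $x\in X$ to the light class of $h(x)$. We find patterns by imposing $O(\log|X|)$ constant constraints $h(x)=b$ and branching over their values. Steps 2 and 3 below adapt two classical devices, the folding of automata~\cite{Stallings} and the enumeration of group homomorphisms from few generators~\cite{Miller}.

\begin{lemma}\label{lem:patterns}
Let $\cB$ be a fixed structure. Given a structure $\cX$ and a map $c\colon B\to X$, one can compute in polynomial time a list of maps $X\to B/\lambda_\cB$ that contains the pattern of every homomorphism $h\colon\cX\to\cB$ with $hc=\id_B$.
\end{lemma}

\begin{proof}
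Let $n=|X|$. There is a constant number of pairs $(r,e)$ as in Definition~\ref{def:light}, and the light class of $b$ is determined by the set of pairs with $er_be=e$. It therefore suffices to fix one pair $(r,e)$ and to compute a polynomial list of candidates for the set
\[
T_h=\{x\in X\mid e\,r_{h(x)}\,e=e\}.
\]
We then go through all ways of choosing one candidate for each pair, and discard the choices that do not assign a light class to every element.

Let $U=e(B)=\{a_1,\dots,a_m\}$, where $m=|U|$. For $b\in B$, define $\rho_b\colon U\to U$ by $\rho_b(y)=e(r(y,b))$. Then $er_be=e$ if and only if $\rho_b=\id_U$. Take a term with constants that defines $e(r(z,x))$ and replace each constant $b$ by $c(b)$. This gives a binary polynomial $q$ of $\cX$ such that
\[
h(q(z,x))=e(r(h(z),h(x)))\qquad\text{for all }z,x\in X
\]
whenever $h$ is a homomorphism with $hc=\id_B$. Consider the automaton with state set $X^m$, alphabet $X$, and transitions
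\[
(y_1,\dots,y_m)\cdot x=(q(y_1,x),\dots,q(y_m,x)).
\]
It has $n^m$ states and does not depend on $h$. All its transitions are defined because the operations of $\cX$ are total.

For the analysis, fix $h$ and let $P=\{x\in X\mid\rho_{h(x)}\text{ is a permutation of }U\}$. Note that $T_h\subseteq P$. We apply maps to tuples coordinatewise. If $h(y)\in U^m$, then
\begin{equation}\label{eq:step}
h(y\cdot x)=\rho_{h(x)}(h(y)).
\end{equation}
A state $y$ with $h(y)\in U^m$ is \emph{full} if the entries of $h(y)$ are distinct, and \emph{deficient} otherwise. By~\eqref{eq:step}, a letter from $P$ takes full states to full states, any other letter takes full states to deficient states, and every letter takes deficient states to deficient states.

\smallskip\noindent
\emph{Step 1: finding $P$.}
The state $(c(a_1),\dots,c(a_m))$ is full. Among the states reachable from it by letters in $P$, choose $y^*$ in a sink strongly connected component of the graph of $P$-transitions. Then $y^*$ is full, and
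\begin{equation}\label{eq:P}
P=\{x\in X\mid y^*\text{ is reachable from }y^*\cdot x\text{ by some word over }X\}.
\end{equation}
Indeed, if $x\in P$, then we can return to $y^*$ by its choice. If $x\notin P$, then $y^*\cdot x$ is deficient, and so is every state reachable from it. The algorithm tries all $n^m$ states as $y^*$ and computes $P$ from~\eqref{eq:P}.

\smallskip\noindent
\emph{Step 2: folding.}
Let $Y$ be the set of states reachable from $y^*$ by letters in $P$. Let $\equiv$ be the least equivalence relation on $Y$ such that
\[
y\equiv y'\quad\Longleftrightarrow\quad y\cdot x\equiv y'\cdot x\qquad\text{for all }y,y'\in Y\text{ and }x\in P.
\]
It can be computed in polynomial time by repeatedly merging classes. Each $x\in P$ induces an injective map from $Y/{\equiv}$ to itself, and hence a permutation.

For the correct choice of $y^*$, the relation $h(y)=h(y')$ satisfies the displayed condition, by~\eqref{eq:step} and since $\rho_{h(x)}$ is a permutation. Thus $h$ is constant on each $\equiv$-class.

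\smallskip\noindent
\emph{Step 3: choosing the alien constraints.}
Start with $G=\emptyset$. Let $O\subseteq Y/{\equiv}$ denote the set of classes reachable from the class of $y^*$ by words over $G$. As long as some $x\in P$ satisfies $(O\cdot x)\cap O=\emptyset$, add $x$ to $G$ and recompute $O$. Since $x$ acts as a permutation, each round at least doubles $|O|$. The process therefore stops with $|G|\le m\log_2n$. At this point we can find, for every $x\in P$, words $v_x$ and $w_x$ over $G$, both of length at most $n^m$, such that
\[
(y^*\cdot v_x)\cdot x\equiv y^*\cdot w_x .
\]

\smallskip\noindent
\emph{Step 4: branching.}
Try each of the $|B|^{|G|}\le n^{m\log_2|B|}$ assignments $\alpha\colon G\to B$. For a word $v=x_1\cdots x_j$ over $G$, let $\rho_v=\rho_{\alpha(x_j)}\cdots\rho_{\alpha(x_1)}$. Output the candidate
\[
\{x\in P\mid\rho_{v_x}=\rho_{w_x}\}.
\]
Suppose that $y^*$ was chosen correctly and that $\alpha=h|_G$. For $x\in P$, Step 2 and~\eqref{eq:step} give $\rho_{h(x)}\rho_{v_x}(h(y^*))=\rho_{w_x}(h(y^*))$. The tuple $h(y^*)$ lists all of $U$, so $\rho_{h(x)}\rho_{v_x}=\rho_{w_x}$. Since $\rho_{v_x}$ is a permutation, $\rho_{h(x)}=\id_U$ holds if and only if $\rho_{v_x}=\rho_{w_x}$. The candidate is therefore $T_h$.

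For wrong choices the four steps are still well defined and take polynomial time. They merely add further candidates to the list.
\end{proof}

\subsection{Solving within a Pattern}\label{sec:solve}

\begin{lemma}\label{lem:box}
Let $\cB$ be a fixed structure such that $\LPol(\cB)$ contains a Siggers operation. Given $\cX$ and a light class $C_x$ for each $x\in X$, one can decide in polynomial time whether some homomorphism $h\colon\cX\to\cB$ satisfies $h(x)\in C_x$ for all $x$.
\end{lemma}

\begin{proof}
For $p\in\widehat B$, let $p[C]$ be the coordinate of $p$ that belongs to the class $C$. We define a relational structure on $\widehat B$. For each $k$-ary relation $R$ of $\cB^{\gr}$ and all light classes $C_1,\dots,C_k$, it contains the relation
\[
R_{C_1,\dots,C_k}=\{(p_1,\dots,p_k)\mid(p_1[C_1],\dots,p_k[C_k])\in R\}.
\]
Every member of $\LPol(\cB)$ preserves these relations, so the CSP of this structure is in \Poly{} by Theorem~\ref{thm:BZ}.

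For each tuple $(x_1,\dots,x_k)$ in a relation $R$ of $\cX^{\gr}$, impose the constraint $R_{C_{x_1},\dots,C_{x_k}}(x_1,\dots,x_k)$. A solution $x\mapsto p_x$ yields the desired homomorphism $x\mapsto p_x[C_x]$. Conversely, such a homomorphism yields a solution if we fill in the other coordinates arbitrarily.
\end{proof}

\begin{theorem}\label{thm:easy}
If $\LPol(\cB)$ contains a Siggers operation for every terminal substructure $\cB$ of $\cA$, then $\csp{\cA}$ is in \Poly.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:terminal}, we can fix for each substructure $\cB_0$ of $\cA$ a terminal substructure $\cB$ and a light homomorphism $g\colon\cB_0\to\cB$. Given $\cX$, we do the following for every $\cB_0$ and each of the $|X|^{|B_0|}$ maps $c\colon B_0\to X$.
\begin{enumerate}
\item Compute the list of Lemma~\ref{lem:patterns} for $\cB_0$, $\cX$ and $c$.
\item For each map $\pi$ in the list, let $C_x$ be the light class of $\cB$ that contains $g(\pi(x))$. This class exists because $g$ is light. Run the test of Lemma~\ref{lem:box}.
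\end{enumerate}
We accept if some test succeeds. The running time is polynomial, and a successful test certifies a homomorphism to $\cB$ and hence to $\cA$.

Conversely, let $h\colon\cX\to\cA$ be a homomorphism. Its image is a substructure $\cB_0$, and some $c$ satisfies $hc=\id_{B_0}$. The pattern of $h$ occurs in the corresponding list, and $gh$ shows that the test for this pattern succeeds.
\end{proof}

\section{Classification of Finite Structures}\label{sec:classification}

We prove hardness in Section~\ref{sec:hard}. The dichotomy and some of its consequences follow in Section~\ref{sec:dichotomy}.

\subsection{Hardness}\label{sec:hard}

We use the familiar encoding of \textsc{1-in-3-Sat} by identities between polymorphisms (see~\cite{BBKO}). Two things require care. The gadgets must be closed under the operations, and a homomorphism may send them into a substructure other than the intended one.

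Fix a structure $\cB$, let $m\ge1$, and let $S=[3]^m$. For $j\in[m]$ and $x=(x_1,x_2,x_3)\in B^{[3]}$, define a function $[j,x]\in B^S$ by
\[
[j,x](\sigma)=x_{\sigma_j}.
\]
Let $\cX_m$ be the subalgebra of $\cB^S$ generated by these functions. The element $\bar a=[j,(a,a,a)]$ is the constant function with value $a$, and it does not depend on $j$. Thus, all gadgets share a single copy of the constants.

We equip $\cX_m$ with relations as follows. For each relation symbol $R$ and each $j$, we put $([j,x^1],\dots,[j,x^k])$ into $R$ whenever $(x^1,\dots,x^k)$ belongs to $R$ in $\cB^{[3]}$. Then $x\mapsto[j,x]$ is a homomorphism $\cB^{[3]}\to\cX_m$ for every $j$. Moreover, evaluation at any $\sigma\in S$ is a surjective homomorphism $\cX_m\to\cB$.

\begin{lemma}\label{lem:small}
For fixed $\cB$, the structure $\cX_m$ has size polynomial in $m$ and can be computed in time polynomial in $m$.
\end{lemma}

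\begin{proof}
Every element is the result of applying a term to generators. Each generator takes its values in one light class and depends on at most one coordinate of $\sigma$. By Lemma~\ref{lem:arity}, every element of $X_m$ depends on at most $d$ coordinates of $\sigma$. There are $O(m^d)$ such functions.

We represent a function by the set of coordinates on which it depends, together with its table on those coordinates. This representation is unique, and applying a basic operation to it involves a bounded number of coordinates. The closure of the generators and all operation tables can therefore be computed in polynomial time.
\end{proof}

\begin{theorem}\label{thm:hard}
If $\cA$ has a terminal substructure $\cB$ such that $\LPol(\cB)$ contains no Siggers operation, then $\csp{\cA}$ is \NP-hard.
\end{theorem}

\begin{proof}
We reduce from positive \textsc{1-in-3-Sat}, which is \NP-complete~\cite{Schaefer}. Let $\varphi$ have $m\ge1$ clauses. For $i\in[3]$ and $(a,b)\in\lambda_\cB$, let $\langle a,b\rangle_i$ be the triple with $b$ in position $i$ and $a$ in the other two positions. Whenever a variable of $\varphi$ occurs in position $i$ of clause $j$ and in position $i'$ of clause $j'$, we take the pairs
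\[
\bigl([j,\langle a,b\rangle_i],\ [j',\langle a,b\rangle_{i'}]\bigr),\qquad(a,b)\in\lambda_\cB .
\]
Let $\theta$ be the congruence of $\cX_m$ generated by all these pairs. The output of the reduction is $\cX_m/\theta$. It is computable in polynomial time by Lemma~\ref{lem:small}. Homomorphisms from it to $\cA$ correspond to homomorphisms $\cX_m\to\cA$ that identify the two members of each listed pair.

\smallskip\noindent
\emph{Completeness.}
Suppose that $\varphi$ has a solution, and let $\sigma_j$ be the position of the true variable in clause $j$. Evaluation at $\sigma$ is a homomorphism $\cX_m\to\cB$. It sends both members of a listed pair to $b$ if the variable in question is true, and to $a$ if it is false. Hence $\cX_m/\theta$ has a homomorphism to $\cA$.

\smallskip\noindent
\emph{Soundness.}
Let $h\colon\cX_m\to\cA$ be a homomorphism that identifies the listed pairs, and let $\cC$ be the substructure of $\cA$ on its image. By the two parts of Lemma~\ref{lem:preserve}, $h$ sends coordinatewise $\lambda_\cB$-related functions to $\lambda_\cC$-related elements. This has two consequences. First, the homomorphism $g\colon\cB\to\cC$ given by $g(a)=h(\bar a)$ is light. Second,
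\begin{equation}\label{eq:class}
\bigl(h([j,x]),\,g(x_1)\bigr)\in\lambda_\cC\qquad\text{for all }j\in[m]\text{ and }x\in B^{[3]} .
\end{equation}
Since $\cB$ is terminal, there is a light homomorphism $g'\colon\cC\to\cB$ with $g'g=\id_B$. Define
\[
f_j(x)=g'(h([j,x])).
\]
This is a homomorphism $\cB^{[3]}\to\cB$, and $f_j(a,a,a)=g'g(a)=a$. By~\eqref{eq:class} and the lightness of $g'$, the value $f_j(x)$ lies in the light class of $x_1$. Thus $f_j\in\LPol(\cB)$.

For a variable $v$ that occurs in position $i$ of clause $j$, define $f_v(a,b)=f_j(\langle a,b\rangle_i)$. This binary member of $\LPol(\cB)$ does not depend on the chosen occurrence, because $h$ identifies the listed pairs. Let $\xi$ be given by Theorem~\ref{thm:siggers}, and set $v$ to true if and only if $\xi(f_v)=2$. The variable in position $i$ of clause $j$ is then true if and only if $\xi(f_j)=i$. Every clause thus has exactly one true position, and $\varphi$ is satisfiable.
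\end{proof}

\subsection{The Dichotomy}\label{sec:dichotomy}

Theorems~\ref{thm:easy} and~\ref{thm:hard} together give our main result.

\begin{theorem}\label{thm:main}
Let $\cA$ be a finite structure whose finite signature may contain both relation and function symbols.
\begin{enumerate}
\item If $\LPol(\cB)$ contains a Siggers operation for every terminal substructure $\cB$ of $\cA$, then $\csp{\cA}$ is in \Poly.
\item Otherwise, $\csp{\cA}$ is \NP-complete.
\end{enumerate}
\end{theorem}

The criterion is decidable. The unary and binary polynomials of a substructure can be computed by closure, which gives its light congruence, and the remaining conditions quantify over finitely many maps. If $\cA$ is relational, then each substructure has a single light class, every homomorphism is light, and the terminal substructures are the cores of $\cA$. We then recover the criterion of Bulatov and Zhuk.

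The next example shows that the complexity is not determined by $\cA^{\gr}$. It also exhibits a tractable problem that is explained neither by Theorem~\ref{thm:BZ} nor by a polynomial bound on the number of homomorphisms.

\begin{example}
Consider the domain $\{0,1,u,v\}$ with the relation $R=\{(1,0,0),(0,1,0),(0,0,1)\}$ and the binary operation $f$ given by
\[
f(u,1)=v,\qquad f(v,1)=u,\qquad f(z,x)=z\ \text{ otherwise}.
\]
Let $\cA_1$ be its expansion by the unary relation $\{u\}$, and let $\cA_2$ be its expansion by a nullary function symbol for $u$. Both are cores, and $\cA_1^{\gr}=\cA_2^{\gr}$ has an \NP-complete CSP because of $R$.

In $\cA_1$, the substructure $\cB$ on $\{0,1\}$ has one light class, since $f$ is a projection there. Every homomorphism from $\cB$ to a substructure is the inclusion. A larger substructure contains $u$ and $v$, so $f_0$ is the identity on it while $f_1$ is not. The inclusion is then not light, and we conclude that $\cB$ is terminal. The only polymorphisms of $R$ on $\{0,1\}$ are projections, so $\csp{\cA_1}$ is \NP-complete.

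Every substructure $\cB$ of $\cA_2$ contains $u$. If it contains $1$, then $f_1$ is the only map $f_b$ that differs from the identity. Each light class is therefore $\{1\}$ or a subset of $\{0,u,v\}$. Define a ternary operation that fixes $(1,1,1)$, returns $0$ if some argument is $0$, and acts as the minority operation on $\{u,v\}$. It always returns one of its arguments, commutes with swapping $u$ and $v$, and belongs to $\LPol(\cB)$. Since it is symmetric, no map $\xi$ as in Theorem~\ref{thm:siggers} exists, so $\LPol(\cB)$ contains a Siggers operation. Hence $\csp{\cA_2}$ is in \Poly. Yet an input that consists of the element $1$ and $k+1$ disjoint copies of $\{u,v\}$, with $f$ defined as above and $R$ empty, has at least $2^k$ homomorphisms to $\cA_2$.
\end{example}

Finally, the light congruence is the finest one for which the first phase of the algorithm can work. This refines the polynomial-growth question of~\cite{BDM,BM} from algebras to their congruences.

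\begin{corollary}
Let $\mu$ be a congruence of a finite algebra $\cB$. The surjective homomorphisms $\cX\to\cB$ induce at most polynomially many maps $X\to B/\mu$, as a function of $|X|$, if and only if $\lambda_\cB\subseteq\mu$.
\end{corollary}

\begin{proof}
If $\lambda_\cB\subseteq\mu$, apply Lemma~\ref{lem:patterns}, whose proof does not use relations, to all $|X|^{|B|}$ maps $c$. Otherwise, take $(a,b)\in\lambda_\cB\setminus\mu$. The $2^m$ evaluations at $\sigma\in\{1,2\}^m$ are surjective homomorphisms $\cX_m\to\cB$. They are pairwise different modulo $\mu$ on the elements $[j,(a,b,b)]$, while $|X_m|$ is polynomial in $m$ by Lemma~\ref{lem:small}.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have classified $\csp{\cA}$ for all finite structures of finite signature. The algorithm uses the relational dichotomy as a black box, and the operations enter through a number of alien constant constraints that is logarithmic in the input. The representation of the input is important for this. If an input algebra is given by generators and defining equations, then it may be exponentially larger than its description, and the doubling argument of Lemma~\ref{lem:patterns} no longer gives a polynomial bound.

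The exponent of our algorithm depends on $\cA$, and we have made no attempt to minimize it. One may ask whether the first phase can be carried out in time $f(\cA)\cdot|X|^{c}$ for an absolute constant $c$. We have also only shown that the criterion of Theorem~\ref{thm:main} is decidable, and its precise complexity remains to be determined.

Counting is a natural next step. Lemma~\ref{lem:patterns} divides the surjective homomorphisms into polynomially many groups, but the contributions of different substructures overlap, and a counting dichotomy has to account for cancellations among them. Infinite domains are another direction. The results on alien constraints in~\cite{JLO} extend to certain $\omega$-categorical structures, and it would be interesting to know whether the light congruence has a useful counterpart there.

\appendix

\section{Proof of Lemma~\ref{lem:preserve}}

\begin{proof}
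(1) Let $r$ be a binary polynomial and $e$ a stable unary polynomial of $\cB$ with $er_{g(x)}e=e$. By symmetry, it suffices to show that $er_{g(y)}e=e$. Since $g$ is surjective, we can lift constants to obtain a binary polynomial $q$ of $\cX$ such that
\[
g\,q_w=e\,r_{g(w)}\,e\,g\qquad\text{for all }w\in X.
\]
In particular, $gq_x=eg$. Choose $N\ge2$ such that $\varepsilon=q_x^N$ is stable. Then $g\varepsilon=eg$ and $gq_x^{N-1}=eg$.

Consider the binary polynomial $r'(z,w)=q(q_x^{N-1}(z),w)$ of $\cX$, in which $x$ is used as a constant. We have $r'_x=\varepsilon$, so $\varepsilon r'_x\varepsilon=\varepsilon$. Since $(x,y)\in\lambda_\cX$, it follows that
\[
\varepsilon\,q_y\,q_x^{N-1}\,\varepsilon=\varepsilon .
\]
Applying $g$ to both sides gives $e\,r_{g(y)}\,e\,g=e\,g$. The claim follows because $g$ is surjective.

(2) Let $r$ be a binary polynomial and $e$ a stable unary polynomial of $\cX$. For $\sigma\in S$, replace each constant $w$ in their defining terms by $w(\sigma)$. This gives polynomials $r^\sigma$ and $e^\sigma$ of $\cB$ that describe the action of $r$ and $e$ in coordinate $\sigma$. Since $\cX$ contains all constant functions, it projects onto $B$ in every coordinate. Hence each $e^\sigma$ is stable, and for every $w\in X$,
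\[
e\,r_w\,e=e\quad\Longleftrightarrow\quad e^\sigma\,r^\sigma_{w(\sigma)}\,e^\sigma=e^\sigma\ \text{ for all }\sigma\in S.
\]
By assumption, the right-hand side holds for $w=x$ if and only if it holds for $w=y$.
\end{proof}

\section{Proof of Lemma~\ref{lem:terminal}}

\begin{proof}
Consider the finite digraph on the substructures of $\cA$ with an arc from $\cB$ to $\cC$ whenever there is a light homomorphism $\cB\to\cC$. It is reflexive and transitive. Choose a sink strongly connected component that is reachable from the given substructure, and let $\cB$ be a member of this component with the fewest elements. We show that $\cB$ is terminal.

Let $g\colon\cB\to\cC$ be light. Then $\cC$ lies in the same component, so there is a light homomorphism $g''\colon\cC\to\cB$. The map $\alpha=g''g$ is a light endomorphism of $\cB$. Viewed as a map onto its image, it is light by Lemma~\ref{lem:preserve}(1). The image therefore belongs to the component, and the minimality of $|B|$ implies that $\alpha$ is a bijection. Thus $\alpha^N=\id_B$ for some $N\ge1$, and $g'=\alpha^{N-1}g''$ is a light homomorphism with $g'g=\id_B$.
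\end{proof}

\end{document}
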